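\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,titlesec}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{known}{Theorem}
\titleformat{\section}{\scshape\filcenter}{\thesection.}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{0.5em}{}[.]
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{Superexponentially Fragile Stable Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how slowly a matching market stabilizes when randomly chosen blocking pairs match one after another. With $n$ agents on each side, the expected time is at most $n^{O(n)}$, because every matching is within $2n$ steps of stability. This bound is attained from \emph{every} unstable matching in two settings. First, it is attained in any market once $n^{1/2+\delta}$ suitable agents are added to each side, without changing its stable matchings. This strengthens a theorem of \citet{rudov}, which adds linearly many agents, requires a unique stable matching and a linear-sized perturbation, and gives $2^{\Omega(n)}$ steps. Second, with high probability it is attained in a market with uniformly random preferences, with no agents added. When agents choose their best blocking partners, the first result holds with $\delta n$ added agents, and random markets need $2^{\Omega(n)}$ steps.
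\end{abstract}

\section{Introduction}

\subsection{Overview}
We study how long a two-sided market stays unstable after a disturbance. In the process of \citet{rvv}, a randomly selected blocking pair matches at each step and leaves its former partners single. The process ends at a stable matching with probability one. How long can this take? Is one broken partnership enough to cause a long delay? And is delay a feature of specially built markets, or of almost all markets?

\citet{rudov} gives a partial answer. Any market with $n$ agents per side and a unique stable matching can be enlarged by $\delta n$ agents per side so that, once $\epsilon n$ stable pairs are broken, recovery takes $2^{\Omega(n)}$ steps. His simulations suggest that more is true: random markets appear slow without any enlargement, even after a single separation. He leaves this unproved, pointing to the difficulty of handling random preferences and random dynamics together.

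We answer all three questions. Theorem~\ref{t:upper} shows that no market needs more than $n^{O(n)}$ steps in expectation. Theorem~\ref{t:aug} strengthens Rudov's theorem in four respects. The delay becomes $n^{\Omega(n)}$, which is optimal up to the constant in the exponent. The initial matching may be any unstable matching. The market may have any number of stable matchings. Finally, $n^{1/2+\delta}$ new agents per side suffice. The first three improvements also hold when agents choose their best blocking partners.

Theorem~\ref{t:random} dispenses with the added agents. In almost every market, the process started at any unstable matching takes $n^{\Theta(n)}$ steps with high probability, and a constant share of agents spends $n^{\Omega(n)}$ consecutive steps away from all of their stable partners. Typical markets are therefore as slow as the worst ones, up to the constant in the exponent. With best blocking pairs we obtain $2^{\Omega(n)}$ steps. As a by-product, we prove that in almost every market each unstable matching can reach each stable matching.

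All bounds allow the probabilities of different blocking pairs to differ by a constant factor, in a way that may depend on the preferences and on the entire history.

\subsection{Related Literature}
The dynamics go back to \citet{knuth} and \citet{rvv}. \citet{ackermann} construct markets and initial matchings from which they take $2^{\Omega(n)}$ steps, and \citet{rudov} extends their biased random walk argument to augmented markets. We know of no earlier superexponential lower bound, and of no earlier superpolynomial lower bound for uniformly random preferences. Theorem~\ref{t:aug} borrows two ideas from Rudov: new agents who are attracted to singles, and the treatment of two exceptional agents who attract nobody. Our use of exponential supermartingales is the standard drift method \citep{hajek}.

The shortest paths to stability that we have found in the literature have quadratic length (\citealp{ackermann}; \citealp{garg}; see \citealp{cseh} for allocations). Our linear bound rests on the familiar comparison of two matchings along alternating paths \citep{knuth}.

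For random markets, we build on the integral method of \citet{knuth} and \citet{pittel89,pittel92}, who study the number of stable matchings and the ranks of stable partners. \citet{abz} apply first-moment arguments to approximately stable matchings. These results are static. \citet{lage} describe the stationary state of a related meeting process by methods of statistical physics. Our main new ingredient is a potential function whose drift can be controlled at all matchings of a random market simultaneously.

\section{The Model}

\subsection{Basic Definitions}
A \emph{market of size $n$} has $n$ firms and $n$ workers. Each agent strictly ranks the other side and prefers any partner to none. A \emph{matching} $\lambda$ is a set of disjoint firm-worker pairs. Agents in no pair are \emph{single}, and $s=s(\lambda)$ is the number of single firms, which equals the number of single workers. The matching is \emph{perfect} if $s=0$. A pair \emph{blocks} $\lambda$ if each member prefers the other to his or her current situation, and $\lambda$ is \emph{stable} if no pair blocks it.

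Stable matchings exist and are perfect. One of them, $\mu_F$, is best for all firms and worst for all workers, and one, $\mu_W$, has the reverse property \citep{gs,knuth}.

\subsection{Decentralized Process}
\emph{Satisfying} a blocking pair matches its members and makes their former partners single. A blocking pair is \emph{best} if at least one member has no blocking partner whom he or she prefers. Fix $\kappa\ge1$. Under \emph{$\kappa$-random dynamics} all blocking pairs are \emph{eligible}; under \emph{$\kappa$-random best dynamics} only the best ones are. At each step one eligible pair is satisfied. Conditional on the history, the probabilities of any two eligible pairs differ by a factor of at most $\kappa$. We write $\lambda_0,\lambda_1,\dots$ for the resulting matchings and $T$ for the first time at which $\lambda_t$ is stable.

\section{Short Paths to Stability}

We begin with the benchmark for our lower bounds.

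\begin{theorem}\label{t:upper}
In a market of size $n$, from any matching there is a sequence of at most $2n$ blocking pairs that leads to a stable matching. Hence $\E T\le 2n(\kappa n^2)^{2n}$ under $\kappa$-random dynamics.
\end{theorem}

The reason is that a matching with singles is blocked by some pair of any given stable matching $\mu$. We can thus build up $\mu$ pair by pair, using another blocking pair only when the current matching is perfect. Appendix A gives the proof.

\section{Superexponential Stabilization}

An \emph{$m$-augmentation} of a market adds $m$ new firms and $m$ new workers, subject to two requirements. The original agents keep their rankings of one another. The stable matchings of the larger market are exactly those of the original market, each extended by one fixed matching of the new agents. When the stable matching is unique, a matching is \emph{$\epsilon$-unstable} if at least a share $\epsilon$ of the firms lack their stable partners. The result we strengthen is the following.

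\begin{known}[\citealp{rudov}, Theorem 2]
Fix $\delta,\epsilon>0$ and $\kappa\ge1$. A market of size $n$ with a unique stable matching has an augmentation with $m\le\delta n$ in which, from any $\epsilon$-unstable matching, $\kappa$-random (best) dynamics take $2^{\Omega(n)}$ steps with probability $1-2^{-\Omega(n)}$.
\end{known}

\begin{theorem}\label{t:aug}
Fix $\kappa\ge1$ and $\delta\in(0,1/2)$. There is $c>0$ such that, for all large $n$ and all $m$ with $n^{1/2+\delta}\le m\le n$, every market of size $n$ has an $m$-augmentation with the following properties.
\begin{enumerate}[(i)]
\item Under $\kappa$-random dynamics, $\Pr(T\le n^{cn})\le n^{-c}$ from every unstable matching.
\item If $m\ge\delta n$, the same holds under $\kappa$-random best dynamics.
\item If the stable matching is unique and $\lambda_0$ is $\epsilon$-unstable for a fixed $\epsilon>0$, the probabilities in (i) and (ii) are $2^{-\Omega(n)}$.
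\end{enumerate}
\end{theorem}

Parts (ii) and (iii), together with (i), contain Rudov's theorem. By Theorem~\ref{t:upper}, the time in (i) can be improved only through the constant $c$.

\subsection{Sketch of the Proof}
We arrange that each single attracts about $m$ agents who are with their stable partners. Counting broken stable pairs alone would compare these $m$ harmful moves with up to $n$ repairs, and this gives at best a constant bias.

We therefore count singles as well. A repair between two matched agents creates two singles, so it need not be scored as progress while singles are scarce. Once singles are plentiful, harmful moves far outnumber repairs. In both cases the bias is a power of $n$, and it acts over linearly many steps. When $m$ is much smaller than $n$, a further term in the potential records that new agents are repeatedly displaced and then break other pairs. The full proof is in Appendix B.

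\section{Random Markets}

In a \emph{random market} the $2n$ rankings are independent and uniform. A property holds \emph{with high probability} if its probability tends to one as $n\to\infty$.

\begin{theorem}\label{t:random}
Fix $\kappa\ge1$. There is $c>0$ such that, with high probability, a random market of size $n$ has the following properties for all unstable initial matchings and all processes in the stated classes.
\begin{enumerate}[(i)]
\item Under $\kappa$-random dynamics, with probability at least $1-n^{-c}$,
\[
n^{cn}\le T\le n^{5n},
\]
and there are at least $n^{cn}$ consecutive steps at each of which at least $cn$ firms are not matched to any of their stable partners.
\item Under $\kappa$-random best dynamics, $\Pr(T\le 2^{cn})\le(\ln n)^{-1/2}$.
\end{enumerate}
\end{theorem}

The probabilities in (i) and (ii) refer to the dynamics in the realized market. In particular, the initial matching may be chosen after the preferences are seen.

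\subsection{Sketch of the Proof}
Define the \emph{gap} of a matched pair as the geometric mean of the two ranks, scaled to $[0,1]$. Stable pairs have gaps of roughly $n^{-1/2}$. A first-moment argument shows that, in every matching where at least half of the pairs have small gaps, a pair with a larger gap $g$ accounts for about $g\sqrt n$ blocking pairs that disturb them.

The difficulty is that unsettled agents can also rematch among themselves, and their gaps may shrink gradually. We sort gaps into dyadic levels and use a potential that is concave in the number of pairs up to each level. An inequality of Hardy type (Lemma~\ref{l:hardy}) shows that the separations caused by this rematching outweigh the improvements. Under best dynamics there are few eligible pairs among unsettled agents, and a simpler potential applies at a sequence of thresholds. The full proof is in Appendix C.

\subsection{Fragments Revisited}
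A \emph{fragment} consists of $r<n$ firms and $r$ workers who can be matched stably among themselves so that each prefers his or her partner to every outsider. It is \emph{trivial} if all stable matchings treat its members in the same way. Theorem~1 of \citet{rudov} states that every unstable matching can reach every stable matching through (best) blocking pairs if and only if there is no non-trivial fragment. For random markets, he rules out large fragments and supports the full condition by simulation.

\begin{proposition}\label{p:frag}
With high probability, a random market has no non-trivial fragment.
\end{proposition}

\begin{corollary}
With high probability, every unstable matching of a random market can reach every stable matching through (best) blocking pairs.
\end{corollary}

\section{Discussion}

Under $\kappa$-random dynamics, the logarithm of the stabilization time has order $n\log n$, both in the worst case and in almost every market. A path of length $2n$ to stability is always available, so the delay comes from a lack of coordination.

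Several questions remain. For best dynamics we prove only lower bounds, and we do not know whether $2^{\Omega(n)}$ is the right order in random markets. We do not know whether fewer than $\sqrt n$ added agents can suffice in Theorem~\ref{t:aug}. We treat only balanced markets. Finally, our constants are very small, so the theorems do not give useful numerical bounds at moderate market sizes.

\section*{Appendix A. Proof of Theorem~\ref{t:upper} and a Drift Lemma}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Fix a stable matching $\mu$ and let $d(\lambda)=|\mu\setminus\lambda|$. The components of $\lambda\cup\mu$ are common pairs, alternating cycles, and alternating paths. Each path begins and ends with a $\mu$-pair, at agents who are single in $\lambda$.

Consider a path with $t$ pairs of $\mu$. Its two ends prefer $\mu$. Since $\mu$ is stable, each of its $t-1$ pairs of $\lambda$ has a member who prefers $\mu$. So at least $t+1$ of its agents prefer $\mu$, and two of them form a $\mu$-pair, which blocks $\lambda$. Satisfying it leaves a common pair and at most two shorter paths. By induction, we can \emph{convert} the whole path to $\mu$ in $t$ steps.

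It suffices to show that from any unstable $\lambda$ we can lower $d$ by some $j\ge1$ in at most $2j$ steps. If $\lambda$ is not perfect, convert a path. Otherwise satisfy any blocking pair $(f,w)$ and convert the unique path that results. If neither $f$ nor $w$ was in a common pair, this takes $t+1$ steps and lowers $d$ by at least $t\ge1$. They cannot both have been in common pairs, since $\mu$ is stable. In the remaining case, one was in a common pair and the other on a cycle with $j\ge2$ pairs of $\mu$. The path then has $j+1$ pairs of $\mu$, so we use $j+2\le2j$ steps and lower $d$ by $j$.

Each blocking pair has probability at least $1/(\kappa n^2)$. Thus, whatever the history, the next $2n$ steps reach stability with probability at least $(\kappa n^2)^{-2n}$.
\end{proof}

Let $Z$ be a positive function on the matchings of a market of size $N$. If satisfying an eligible pair turns $\lambda$ into $\lambda'$, call $\lambda'$ a \emph{successor} and give the pair the value $\xi=Z(\lambda')/Z(\lambda)-1$. Put
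\[
\D(\lambda)=\sum_{\text{eligible pairs}}(\kappa\xi^+-\xi^-),
\]
where $\xi^\pm$ are the positive and negative parts. Call $\lambda$ \emph{repelling} if $\D(\lambda)\le-1/2$. Note that $\xi\le p-q$ with $p,q\ge0$ implies $\kappa\xi^+-\xi^-\le\kappa p-q$.

\begin{lemma}\label{l:drift}
Let $\G$ be a set of matchings that contains the stable ones, let $T_\G$ be its hitting time, and let $\eta=1/(2\kappa N^2)$. Suppose that each matching outside $\G$ is repelling or has $Z\le\varepsilon$ at all of its successors. Then
\begin{enumerate}[(a)]
\item $\E Z(\lambda_{\min(t,T_\G)})\le Z(\lambda_0)+t\varepsilon$;
\item $\E[Z(\lambda_t);\,T_\G\ge t]\le(1-\eta)^tZ(\lambda_0)+t\varepsilon$;
\item if all matchings outside $\G$ are repelling, then $T_\G<\infty$ almost surely and $\E Z(\lambda_{T_\G})\le Z(\lambda_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The selection probabilities lie in $[\pi,\kappa\pi]$ for some $\pi\ge1/(\kappa N^2)$. At a repelling matching, the mean of $\xi$ is therefore at most $\pi\D\le-\eta$. So on $\{T_\G>t\}$ the conditional mean of $Z(\lambda_{t+1})$ is at most $(1-\eta)Z(\lambda_t)+\varepsilon$. This gives (a) and (b). For (c), take $\varepsilon=0$ and recall that there are finitely many matchings.
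\end{proof}

Since the dynamics may depend on the history, the lemma also applies after any stopping time.

\section*{Appendix B. Proof of Theorem~\ref{t:aug}}

Let $N=n+m$, $h=\lceil\sqrt n\rceil$ and $\rho=n^{\delta/20}$, so that $\rho^{15}\sqrt n=o(m)$. Throughout, $n$ is large.

\step{Construction.}
Add firms $f_1,\dots,f_m$ and workers $w_1,\dots,w_m$, and call $f_i,w_i$ \emph{twins}. The agents $f_1$ and $w_2$ are \emph{exceptional}; the other new agents are \emph{ordinary}. In each pair that contains a new agent and is not a twin pair, exactly one member \emph{admires} the other, except that in $(f_1,w_2)$ neither does. The directions are as follows.
\begin{itemize}
\item $f_1$ admires all workers except $w_1,w_2$, and $w_2$ admires all firms except $f_1,f_2$.
\item $f_2$ admires $w_1$, $w_1$ admires $f_3$, and $w_3$ admires $f_2$.
\item All other directions are set by independent fair coins.
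\end{itemize}
With positive probability, the following two properties hold. We fix such an outcome.
\begin{enumerate}
\item[(A1)] Each non-exceptional agent is admired by at least $m/3$ new agents. Each ordinary agent is admired by at least $N/3$ agents.
\item[(A2)] Among any $h$ new agents on one side, someone admires a member of any given set of $h$ agents on the other side.
\end{enumerate}
Indeed, (A1) follows from Chernoff's bound, since a non-exceptional agent has at most three directions or twins that are fixed in advance. Property (A2) fails with probability at most $2N^{2h}2^{h-(h-3)^2}=o(1)$.

Each preference list has three tiers. The \emph{upper} tier contains the agents one admires. The \emph{middle} tier is one's twin or, for an original agent, the original list. The \emph{lower} tier contains everyone else. Each ordinary agent has a \emph{guard}, who admires that agent and heads that agent's lower tier:
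\[
\begin{array}{c|ccccc}
\text{agent}& w_1 & w_i\ (i\ge3) & f_3 & f_2 & f_i\ (i\ge4)\\ \hline
\text{guard}& f_2 & f_1 & w_1 & w_3 & w_2
\end{array}
\]
Apart from guards, original and exceptional agents precede ordinary agents in every lower tier. The remaining orderings are arbitrary.

\step{This is an augmentation.}
Extend a stable matching of the original market by the twin pairs. Everyone has a middle-tier partner and admiration is never mutual, so the result is stable.

It follows that under $\mu_F$ no firm has a lower-tier partner and no worker has an upper-tier partner. Nobody admires $w_2$, so he is matched to $f_2$. If the guard of a worker is matched to her twin, stability requires him to prefer his partner to his guard, so he is matched to his own twin. This applies first to $w_1$ and then to all $w_i$ with $i\ge3$. Under $\mu_W$, the same argument matches $f_1$, then $f_3$, then $f_2$, and then all other new firms to their twins. Hence all stable matchings contain the twin pairs, and their remaining pairs form a stable matching of the original market.

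\step{The potential.}
Call a matching \emph{active} if some non-exceptional agent is single. Define
\[
\iota(\lambda)=\begin{cases}
0&\text{if $\lambda$ is perfect and $(f_1,w_2)\notin\lambda$,}\\
1&\text{if the singles are exactly $f_1$ and $w_2$,}\\
2&\text{if $\lambda$ is perfect and $(f_1,w_2)\in\lambda$,}\\
3&\text{if $\lambda$ is active.}
\end{cases}
\]
Every step from an inactive matching raises $\iota$. Indeed, a step from $\iota=0$ creates singles. A step from $\iota=1$ either matches $f_1$ with $w_2$ or displaces a non-exceptional agent. A step from $\iota=2$ displaces two agents, who cannot be $f_1$ and $w_2$.

Let $\nu$ be either the set of twin pairs or a stable matching. Put $k_\nu=|\nu\setminus\lambda|$ and
\[
\Phi_\nu=k_\nu+2\min(s,h)+4\iota .
\]
This vanishes at stable matchings that contain $\nu$. A step lowers each of $k_\nu$ and $s$ by at most one. Hence $\Delta\Phi_\nu\ge-15$ always, and $\Delta\Phi_\nu\ge1$ from an inactive matching.

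Now let $\lambda$ be active. At most nine pairs lead to an inactive matching: this requires $s\le2$, and each member must be single or matched to an exceptional agent. Apart from these nine, every step that breaks a pair of $\nu$ has $\Delta\Phi_\nu\ge1$, because it creates no pair of $\nu$ and does not lower $s$. Call such steps \emph{advances}.

Call a step with $\Delta\Phi_\nu<0$ a \emph{setback}. Apart from the nine pairs, a setback joins two singles while $s\le h$, or forms a pair of $\nu$ that contains a single, or forms a pair of $\nu$ while $s\ge h$. The number of setbacks is therefore at most
\begin{equation}\label{e:setback}
9+sh+2s+Ns/h\le4s\sqrt n .
\end{equation}

\step{Step 1. The twin pairs.}
Let $\nu$ be the set of twin pairs and let $Z=\rho^{-\Phi_\nu}$. We claim that, under both dynamics, every unstable matching with $k_\nu\le m/6$ is repelling. This is clear for inactive matchings, so let $\lambda$ be active. It has at least $s$ non-exceptional singles. By (A1), each of them blocks with at least $m/6$ new agents who are matched to their twins.

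Under $\kappa$-random dynamics there are thus at least $sm/6-9$ advances, each with $\xi\le-1/2$. By \eqref{e:setback}, $\D\le4\kappa s\sqrt n\rho^{15}-(sm/6-9)/2\le-1/2$.

Under best dynamics, the $m/6$ admirers of one single have distinct best blocking pairs, which gives at least $m/6-9$ advances. If $s\le h$, at most $2h$ best pairs join two singles and at most $2h$ twin pairs contain a single. If $s\ge h$, then by (A2) all but $2h$ new agents admire some single, and for such an agent the twin is never the best blocking partner. So there are at most $9+4h\le5\sqrt n$ setbacks, and again $\D\le-1/2$.

We may assume that $\Phi_\nu(\lambda_0)\ge1$, since otherwise $\lambda_0$ is inactive and we can start from $\lambda_1$. Lemma~\ref{l:drift}(a) gives
\begin{equation}\label{e:twins}
\Pr(T\le t)\le\rho^{-1}+t\rho^{1-m/6}.
\end{equation}
This proves (ii).

For the best-dynamics part of (iii), let $\mu$ be the stable matching and multiply $Z$ by $e^{-\gamma k_\mu}$, where $\gamma=\delta/(100\kappa)$. Advances do not lower $k_\mu$, and steps from inactive matchings still have $\xi\le-1/2$. Setbacks have $\xi\le e\rho^{15}$. The only other pairs with $\xi>0$ belong to $\mu$, and they add at most $2\kappa\gamma N\le m/25$ to $\D$. So the same matchings are repelling, and $\Pr(T\le t)\le e^{-\gamma k_\mu(\lambda_0)}+t\rho^{1-m/6}$.

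\step{Step 2. All pairs.}
Consider $\kappa$-random dynamics and let $\nu=\mu$ be a stable matching. Give an ordinary agent score $2$ if single, score $1$ if matched in the upper tier, and score $0$ otherwise. Let $H$ be the total score and put
\[
Z=\rho^{-\Phi_\mu}e^{-\gamma H},\qquad \gamma=1/(100\kappa).
\]
Then $Z\le1$ and $Z(\mu)=1$. A step lowers $H$ by at most $4$, and it can lower $H$ only if the blocking pair contains an ordinary single. In particular, unstable inactive matchings are repelling. We claim that so are active matchings with $k_\mu\le N/6$.

Let $s^*$ be the number of ordinary singles. At most $s^*N$ pairs contain one. Unless it is a setback, such a pair has $\xi\le e^{4\gamma}-1\le5\gamma$. By (A1), at least $s^*N/6-9$ of them are advances, with $\xi\le-1/2$.

Call a blocking pair a \emph{promotion} if it contains no ordinary single and raises $H$. Unless it is a setback, it has $\xi\le-\gamma/2$. Let $P$ be the number of promotions. We show that
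\begin{equation}\label{e:promo}
P+s^*N\ge sm/30 .
\end{equation}
This is clear if $s^*\ge\min(s/4,m/6)$, so assume otherwise. Pair the single firms with the single workers arbitrarily. At least $s/2$ of these pairs differ from $(f_1,w_2)$, so at least $s/4$ of them also contain no ordinary agent. Take one such pair $(f,w)$. One member is original, say $w$; the other case is symmetric. At least $m/6-3$ matched firms $f_i$ with $i\ge4$ admire $w$. If such an $f_i$ has score $0$, then $(f_i,w)$ is a promotion. If she has score $1$, she lies in the lower tier of her partner $w'$, who therefore prefers $f$. Then $(f,w')$ is a promotion, since it makes $f_i$ single. Each of these promotions contains exactly one single, so they are all distinct. Hence $P\ge(s/4)(m/6-3)$, which proves \eqref{e:promo}.

Combining these counts with \eqref{e:setback}, we obtain
\begin{align*}
\D&\le4e\kappa s\sqrt n\rho^{15}+5\kappa\gamma s^*N-\tfrac12(s^*N/6-9)-\tfrac\gamma2(P-4s\sqrt n)\\
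&\le-\tfrac\gamma2(P+s^*N)+o(sm)\le-\tfrac12 .
\end{align*}
If $\mu$ is the only stable matching, Lemma~\ref{l:drift}(a) gives $\Pr(T\le t)\le\rho^{-k_\mu(\lambda_0)}+t\rho^{1-N/6}$, which completes (iii). In general, Lemma~\ref{l:drift}(b) gives
\[
\Pr(T=t,\ \lambda_t=\mu)\le(1-\eta)^t+t\rho^{1-N/6}.
\]
By \citet{kow}, a market of size $N$ has at most $C^N$ stable matchings, for an absolute constant $C$. Summing over them and over $n^4<t\le n^{cn}$ gives at most
\[
C^N\bigl(\eta^{-1}e^{-\eta n^4}+n^{2cn}\rho^{1-N/6}\bigr)=o(1/\rho)
\]
for small $c$. Inequality \eqref{e:twins} covers $T\le n^4$. This proves (i).\qed

\section*{Appendix C. Proofs of Theorem~\ref{t:random} and Proposition~\ref{p:frag}}

\subsection*{C.1. Static Estimates}
Generate the market from independent uniform variables $x_{fw},y_{fw}\in[0,1]$. Firm $f$ prefers smaller $x_{fw}$, and worker $w$ prefers smaller $y_{fw}$. The \emph{gap} of the pair $(f,w)$ is $\sqrt{x_{fw}y_{fw}}$.

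Given a matching $\lambda$, let $x_f$ and $y_w$ be the values that $f$ and $w$ assign to their partners, with value $1$ for singles. Conditional on the values of the pairs in $\lambda$, the other pairs $(f,w)$ block independently, with probabilities $x_fy_w$.

Group the singles arbitrarily into \emph{vacant couples}, each with one firm, one worker and gap $1$. Together with the matched pairs, this gives $n$ \emph{couples}. Satisfying a pair removes the gaps of its members' couples from the multiset of gaps, and inserts its own gap and a $1$.

For a set $R$ of disjoint pairs, put $X_R=\sum_Rx_{fw}$, $Y_R=\sum_Ry_{fw}$ and $Q_R=X_RY_R$.

\begin{lemma}\label{l:first}
For large $n$ and $n/2\le r\le n$,
\[
\E\sum_{|R|=r}e^{-(1-1/n)Q_R}\le6n^2\binom nr^2 .
\]
With high probability, $Q_R\ge n/121$ for all $R$ with $|R|\ge n/2$.
\end{lemma}

\begin{proof}
The variables $X_R$ and $Y_R$ are independent, with densities at most $u^{r-1}/(r-1)!$ on $[0,r]$. So $Q_R$ has density at most
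\[
\frac{q^{r-1}\ln(r^2/q)}{(r-1)!^2}\le\frac{r^2q^{r-2}}{(r-1)!^2}
\]
on $(0,r^2]$. There are $\binom nr^2r!$ sets $R$. Hence, for $\varphi\ge0$,
\[
\E\sum_{|R|=r}\varphi(Q_R)\le\binom nr^2\frac{r^3}{(r-1)!}\int_0^\infty q^{r-2}\varphi(q)\,dq .
\]
Taking $\varphi(q)=e^{-(1-1/n)q}$ gives the first claim. Taking the indicator of $q\le(r-1)/50$ gives at most $2r^216^r(e/50)^{r-1}$, whose sum over $r\ge n/2$ tends to zero.
\end{proof}

\begin{lemma}\label{l:res}
With high probability, the following holds for every matching $\lambda$ and every $R\subseteq\lambda$ with $|R|=n-k$ and $1\le k\le n/2$. Let $\sigma$ be the sum of the gaps of the $k$ couples outside $R$, and let $B$ be the number of blocking pairs with a member in $R$. If all gaps in $R$ are at most $\sigma$, then
\[
B\ge\frac{\sigma\sqrt n}{12\ln n}-7k .
\]
\end{lemma}

\begin{proof}
Condition on the values in $\lambda$, and suppose that all gaps $g$ in $R$ are at most $\sigma$. By the Cauchy--Schwarz inequality, $\sum_Rg^2\le\sigma\sum_Rg\le\sigma\sqrt{Q_R}$. The mean of $B$ is
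\[
Q_R-\sum_Rg^2+\sum_{\text{couples }(f,w)\notin R}(x_fY_R+y_wX_R)\ \ge\ Q_R-\sigma\sqrt{Q_R}+2\sigma\sqrt{Q_R}.
\]
If also $Q_R\ge n/121$, the conditional mean of $n^{-B}$ is thus at most $e^{-(1-1/n)Q_R-\sigma\sqrt n/12}$. Each $R$ extends to at most $n^k$ matchings. By Lemma~\ref{l:first}, the sum of $n^{-B-7k}e^{\sigma\sqrt n/12}$ over all $(\lambda,R)$ that meet these conditions has expectation at most $\sum_{k\ge1}6n^{2-4k}=o(1)$. A violation would contribute a term larger than one.
\end{proof}

Apply the lemma to a stable matching with its largest gap removed. It shows that, with high probability,
\begin{equation}\label{e:stable}
\text{every pair of every stable matching has gap at most }84\ln n/\sqrt n .
\end{equation}
A pair has gap at most $\theta$ with probability $\theta^2(1+\ln\theta^{-2})$. So for any given $\theta=\theta(n)\in[\ln n/\sqrt n,1]$, Chernoff's bound shows that, with high probability,
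\begin{equation}\label{e:degree}
\text{each agent is in at most $4n\theta^2\ln n$ pairs with gap at most $\theta$.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:frag}]
Let $R$ be a matching that witnesses a fragment of size $r$. If $r\ge n/2$, apply Lemma~\ref{l:res} with $\lambda=R$. Then $B=0$ and $\sigma=k\ge1$, a contradiction for large $n$.

Now let $r<n/2$ and fix $R$. A given member prefers his or her partner to all outsiders with probability $1/(n-r+1)$. Conditional on this, the partner fails to be the first choice with probability $(r-1)/n$. The expected number of witnesses in which some member lacks his or her first choice is thus at most
\[
\sum_{r<n/2}\binom nr^2r!\,\Bigl(\frac2n\Bigr)^{2r}\frac{2r^2}{n}\le\frac2n\sum_{r\ge1}\frac{4^rr^2}{r!}=O(1/n).
\]
Pairs of mutual first choices belong to every stable matching, so all other fragments are trivial.
\end{proof}

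\subsection*{C.2. Proof of Theorem~\ref{t:random}(i)}
The upper bound follows from Theorem~\ref{t:upper} and Markov's inequality. For the lower bound, set
\[
A=\sup_{v>0}\Bigl[108\kappa(1+\ln^+v)-\frac{v}{80}\mathbf 1_{\{v\ge4\}}\Bigr],\quad
M=\lceil10240A\rceil,\quad \tau=\frac1{40M},\quad\beta=\frac\tau4 .
\]
These constants, and all implicit constants below, depend only on $\kappa$. Put $\Lambda=\lfloor\tau\log_2n\rfloor$ and $J=\lfloor\frac12\log_2n\rfloor-\Lambda$, so that $2^{-J}=\Theta(n^{-1/2+\tau})$.

\step{The potential.}
A gap $g$ has \emph{level} $\ell<J$ if $2^{-\ell-1}<g\le2^{-\ell}$, and level $J$ if $g\le2^{-J}$. Couples of level less than $J$ are \emph{loose}. For $0\le\ell<J$, let $n_\ell$ be the number of couples of level $\ell$, and let $K_\ell=n_0+\dots+n_\ell$. Then $k=K_{J-1}$ is the number of loose couples. Define
\[
C_\ell=n^{1/2-\tau}2^{(1+1/M)\ell},\qquad
\Psi=\Lambda k+\sum_{\ell<J}\sum_{i=1}^{K_\ell}\min(1,C_\ell/i),\qquad Z=e^{-\beta\Psi}.
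\]
By \eqref{e:stable}, all stable pairs have level $J$, so $\Psi=0$ at stable matchings. The choice of $\tau$ ensures that $C_\ell\ge n$ for $\ell\ge J-8\Lambda$. At those levels the inner sum equals $K_\ell$.

Consider a blocking pair of level $d$ whose members lie in couples of levels $a\le b$. Satisfying it changes $K_\ell$ by
\[
1+\mathbf 1_{\{d\le\ell\}}-\mathbf 1_{\{a\le\ell\}}-\mathbf 1_{\{b\le\ell\}} .
\]
So $K_\ell$ falls by one if $b\le\ell<d$, rises if $\ell<a$ or $d\le\ell<b$, and is otherwise unchanged. We record three consequences.
\begin{enumerate}
\item[(F1)] Always $\Delta\Psi\ge-J-\Lambda\ge-\ln n$, so $\xi\le n^{\tau/4}$.
\item[(F2)] If $a\ge J-3\Lambda$, then $\Delta\Psi\ge\Lambda$. Indeed, the levels in $[J-8\Lambda,J-3\Lambda)$ gain at least $5\Lambda$, the later levels lose at most $3\Lambda$, and the term $\Lambda k$ loses at most $\Lambda$.
\item[(F3)] If $d<b=J$, then $\Delta\Psi\ge\Lambda$, since $k$ rises and no $K_\ell$ falls.
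\end{enumerate}
By (F2), unstable matchings with $k=0$ are repelling. We show that, with high probability, so are all matchings with $1\le k\le n/2$. Let $\sigma$ be the total gap of the loose couples and let $G=\sigma\sqrt n$. Since $\sigma\ge k2^{-J}$, we have $k=O(Gn^{-\tau})$.

\step{Special pairs.}
Call a blocking pair \emph{special} if $a<J-3\Lambda$ and $d=J$. At most $\sigma2^{J-3\Lambda}=O(Gn^{-4\tau})$ couples have level less than $J-3\Lambda$. By \eqref{e:degree} with $\theta=2^{-J}$, there are $O(Gn^{-2\tau}\ln n)$ special pairs. By (F1), they contribute $O(Gn^{-\tau})$ to $\D$.

\step{Non-special pairs with $b=J$.}
By (F2) and (F3), each has $\xi\le-1/2$. Apply Lemma~\ref{l:res} with $R$ the set of couples of level $J$. It gives at least $G/(12\ln n)-O(Gn^{-\tau})$ such pairs. They contribute at most $-G/(25\ln n)$ to $\D$.

\step{Pairs with $b<J$.}
Call these pairs \emph{internal}. Put $\omega_\ell=\min(1,C_\ell/K_\ell)$, with $\omega_\ell=1$ if $K_\ell=0$. Since $C_{\ell+1}\le2.2\,C_\ell$ and $K_{\ell+1}\ge K_\ell$, we have $\omega_{\ell+1}\le2.2\,\omega_\ell$. A fall of $K_\ell$ lowers its inner sum by $\omega_\ell$, and a rise increases it by at least $\omega_\ell/2$. For an internal blocking pair, define
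\[
D=\sum_{b\le\ell<d}\omega_\ell,\qquad
U=\min\Bigl(M,\ \frac12\sum_{\ell<a\text{ or }d\le\ell<b}\omega_\ell\Bigr),\qquad
p=e^{\beta D}-1,\qquad q=\frac{\beta U}2 .
\]
If the pair is not special, then $\Delta\Psi\ge U-D$. For $d<J$ this holds because $k$ does not fall, and for $d=J$ it follows from (F2). Since $\beta U\le1$, we get $\xi\le p-(1-e^{-\beta U})\le p-q$. The non-special internal pairs therefore contribute at most
\[
\kappa\sum p-\sum q+O(Gn^{-\tau})
\]
to $\D$, where the sums run over all internal blocking pairs, special or not.

Fix the $k$ firms and $k$ workers in loose couples, together with the matching among them. There are at most $n^{3k}$ choices. Condition on the values of their matched pairs. This determines all $\omega_\ell$, and makes $\sum p$ and $\sum q$ sums of independent variables in $[0,n^{\tau/4}]$. Let $\bar p$ and $\bar q$ be their conditional means.

If $S$ is a sum of independent variables in $[0,W]$, Chernoff's method shows that each of the events $S>2\E S+Wt$ and $S<\E S/2-Wt$ has probability at most $e^{-t}$. Take $t=5k\ln n$ and a union bound. With high probability, for all matchings with $k\ge1$,
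\begin{equation}\label{e:conc}
\kappa\sum p-\sum q\le\tfrac12(4\kappa\bar p-\bar q)+O(kn^{\tau/4}\ln n).
\end{equation}

\begin{lemma}\label{l:hardy}
For all values of the loose couples, $4\kappa\bar p-\bar q\le k+16A\beta Gn^{-\tau}$.
\end{lemma}

\begin{proof}
Define
\[
u_\ell=n_\ell K_\ell\omega_\ell4^{-\ell},\qquad V_\ell=K_\ell^2\omega_\ell4^{-\ell},\qquad u=\sum_{\ell<J}u_\ell,
\]
and note that $K_\ell\omega_\ell=\min(K_\ell,C_\ell)$.

\step{Step 1. Each pair separately.}
Take a firm $f$ and a worker $w$ in loose couples of levels $a\le b$, in either order, who are not matched to each other. Let $v=4^bx_fy_w$. For $i\ge1$, the probability that they block with $d\ge b+i$ is at most the area of $\{x<x_f,\ y<y_w,\ xy\le4^{-b-i}\}$. This area is at most
\[
4^{-b-i}\bigl(1+\ln^+(4^iv)\bigr)\le4^{-b-i}(1+2i)(1+\ln^+v).
\]
When $d=b+i$, we have $D\le i$ and $D\le2.2^i\omega_b$, so $p\le\beta De^{\beta D}\le3^i\beta\omega_b$. Since $\sum_{i\ge1}(1+2i)(3/4)^i=27$, the pair contributes at most $27\beta\omega_b4^{-b}(1+\ln^+v)$ to $\bar p$.

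With probability $4^{-b}v/4$, we have $x_{fw}\in(x_f/2,x_f)$ and $y_{fw}\in(y_w/2,y_w)$. If $v\ge4$, the pair then blocks with $d<b$, so $U\ge\omega_{b-1}/2\ge\omega_b/5$. In this case it contributes at least $\beta\omega_b4^{-b}v/40$ to $\bar q$.

At most $2n_bK_b$ pairs have a given value of $b$. By the definition of $A$,
\begin{equation}\label{e:local}
4\kappa\bar p-\bar q/2\le2A\beta u .
\end{equation}

\step{Step 2. Pairs within a level.}
Let $M\le a<J$. The couples of level $a$ are matched pairs. For two of them, $(f,w)$ and $(f',w')$, we have $x_fy_{w'}+x_{f'}y_w\ge2\sqrt{x_fy_wx_{f'}y_{w'}}\ge2\cdot4^{-a-1}$. So the expected number of blocking pairs within level $a$ is at least $n_a(n_a-1)4^{-a-1}$. Each has $q\ge\frac\beta4\sum_{t=1}^M\omega_{a-t}$. Since $\beta M\le1$,
\begin{equation}\label{e:gain}
\bar q\ge\frac\beta{16}\sum_{t=1}^M\ \sum_{M\le a<J}n_a^24^{-a}\omega_{a-t}-k .
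\end{equation}

\step{Step 3. Comparing the two bounds.}
The function $K\mapsto K\min(K,C_\ell)$ has slope at most $2\min(K_\ell,C_\ell)$ on $[0,K_\ell]$. Hence $V_\ell\le2u_\ell+0.55\,V_{\ell-1}$, with $V_{-1}=0$, and so $\sum_\ell V_\ell\le5u$.

For $1\le t\le M\le a<J$ and $n_a>0$, we claim that
\begin{equation}\label{e:term}
n_a^24^{-a}\omega_{a-t}\ge\frac{u_a^2}{4(V_a+V_{a-t})}.
\end{equation}
If $\omega_{a-t}=1$, this follows from $u_a^2/V_a=n_a^24^{-a}\omega_a$. Otherwise
\[
\omega_{a-t}V_{a-t}=4^{t-a}C_{a-t}^2=4^{-a-t/M}C_a^2\ge4^{-a}C_a^2/4,
\]
and \eqref{e:term} follows from $u_a\le n_a4^{-a}C_a$.

Suppose first that $\sum_{a\ge M}u_a\ge u/2$. By \eqref{e:term} and the Cauchy--Schwarz inequality, each inner sum in \eqref{e:gain} is at least $(u/2)^2/(40u)=u/160$. So $\bar q\ge\beta Mu/2560-k\ge4A\beta u-k$. With \eqref{e:local}, this gives $4\kappa\bar p-\bar q\le k$.

In the remaining case,
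\[
u\le2\sum_{\ell<M}n_\ell4^{-\ell}C_\ell\le4n^{1/2-\tau}\sum_{\ell<M}n_\ell2^{-\ell}\le8Gn^{-\tau},
\]
and \eqref{e:local} alone suffices.
\end{proof}

\step{Conclusion.}
Add the three contributions and use \eqref{e:conc} and Lemma~\ref{l:hardy}. For $1\le k\le n/2$, we obtain
\[
\D\le-\frac G{25\ln n}+O(Gn^{-\tau/2})\le-\frac12 ,
\]
since $G=\Omega(n^\tau)$.

We may assume that $k(\lambda_0)\ge1$, by taking one step if necessary. Then $Z(\lambda_0)\le e^{-\beta\Lambda}=n^{-\Omega(1)}$. By Lemma~\ref{l:drift}(c), the process reaches a matching with $k>n/2$ before a stable one, except with probability at most $e^{-\beta\Lambda}$.

From that time, apply Lemma~\ref{l:drift}(a) with $\G=\{k<cn\}$ and $\varepsilon=e^{-\beta\Lambda(n/2-1)}=n^{-\Omega(n)}$. Since $\Psi\le k\ln n$, we have $Z\ge n^{-cn}$ on $\G$. The probability of entering $\G$ within $t=\lceil n^{cn}\rceil$ steps is thus at most $n^{cn}(t+1)\varepsilon$, which is $n^{-\Omega(n)}$ for small $c$. By \eqref{e:stable}, no firm in a loose couple is matched to a stable partner.\qed

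\subsection*{C.3. Proof of Theorem~\ref{t:random}(ii)}
Let $L_1$ be the largest power of two that is at most $\ln^3n$. Let $L$ range over the powers of two in $[L_0,L_1]$, where $L_0$ is a large power of two that depends only on $\kappa$. A pair or couple is \emph{$L$-tight} if its gap is at most $L/\sqrt n$, and \emph{$L$-loose} otherwise. Let $k_L$ be the number of $L$-loose couples.

\begin{lemma}\label{l:ladder}
With high probability, the following statements hold for all $L$.
\begin{enumerate}[(a)]
\item Let $R\subseteq\lambda$ consist of $n-j$ pairs, all $L_1$-tight, none of whose members is in a pair that blocks $\lambda$. If the couples outside $R$ include $k$ that are $L$-loose, where $n/L^4\le k\le n/L^3$, then $j>L^{0.6}k$.
\item For any nonempty set $S$ of at most $n/L^3$ agents on one side, at most $n/10$ agents on the other side form an $L$-tight pair with their favorite member of $S$.
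\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $k\le j\le L^{0.6}k$. By Lemma~\ref{l:first}, we may assume that $Q_R\ge n/121$. An $L$-loose couple $(f,w)$ then has $(x_fY_R)(y_wX_R)>(L/11)^2$, so $x_f>L/(11Y_R)$ or $y_w>L/(11X_R)$. In the first case, $L/(11Y_R)<1$ and no worker $w'$ of $R$ satisfies both $x_{fw'}<L/(11Y_R)$ and $y_{fw'}<y_{w'}$. Given the values in $R$, this event has probability at most $e^{-L/11}$. The second case is symmetric.

Thus $k$ agents outside $R$ each satisfy such an event, and they can be chosen in at most $4^j$ ways. In addition, no pair inside $R$ blocks, which has conditional probability at most $e^{-Q_R+L_1^2}$. These events involve disjoint sets of pairs, so they are conditionally independent. By Lemma~\ref{l:first} and $\binom nj\le(eL^4)^j$, the total probability for given $L,k,j$ is at most
\[
6n^2\binom nj^24^je^{L_1^2-kL/11}\le6n^2e^{L_1^2-kL/12}.
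\]
Since $kL\ge n/\ln^9n$, the sum over $L,k,j$ tends to zero.

(b) Say that $S$ consists of firms, and let $f$ be the favorite of worker $w$ in $S$. If $(f,w)$ is $L$-tight, then $y_{fw}\le L^{2.5}/n$ or $x_{fw}\le L^{-1/2}$. Each alternative has probability at most $L^{-1/2}$, and different workers are independent. A union bound gives failure probability at most $2\cdot4^n(2L^{-1/2})^{n/10}$, whose sum over $L\ge L_0$ tends to zero.
\end{proof}

By \eqref{e:stable}, stable matchings have $k_{L_1}=0$. By Lemma~\ref{l:ladder}(a) with $j=k=\lceil n/L^4\rceil$, they have $k_L<n/L^4$ for every $L$.

\step{The potential.}
Put $\Phi_L=k_L+s$ and $Z_L=L^{-\Phi_L/4}$. In $\Phi_L$, a tight couple counts $0$, a loose matched couple counts $1$, and a vacant couple counts $2$. So $\Delta\Phi_L\ge-2$ always. A blocking pair with a member in a tight couple has $\Delta\Phi_L\ge1$, unless its other member is single and the pair itself is tight. In that case we call the pair \emph{idle}; it has $\Delta\Phi_L=0$. In particular, unstable matchings with $k_L=0$ are repelling.

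Let $k=k_L$. We claim that a matching is repelling for $Z_L$ whenever $1\le k\le n/L^3$ and either $L=L_1$ or $k\ge n/L^4$. Let $b$ be the number of agents in tight couples who have a blocking partner, and let $R$ consist of the tight couples that contain none of them. At most $k+b$ couples lie outside $R$. Their gaps sum to at least $\max(s,kL/\sqrt n)$. By Lemma~\ref{l:res},
\begin{equation}\label{e:kb}
k+b\ge\min\Bigl\{\frac n2,\ \frac{\max(s\sqrt n,\,kL)}{84\ln n}\Bigr\}.
\end{equation}
It follows that $k+b\ge L^{0.6}k$, by \eqref{e:kb} if $L=L_1$ and by Lemma~\ref{l:ladder}(a) otherwise.

Let $i$ of these $b$ agents have an idle best blocking pair. The partner in such a pair is the agent's favorite single. If $s>n^{2/3}$, then $k+b\ge n/2$ by \eqref{e:kb}, while $i\le n/5$ by Lemma~\ref{l:ladder}(b). If $s\le n^{2/3}$, then $k+b\ge sn^{1/3}/2$ by \eqref{e:kb}, while $i\le8s\ln^7n$ by \eqref{e:degree} with $\theta=L_1/\sqrt n$. In both cases $i\le(k+b)/2$, so $b-i\ge L^{0.6}k/3$.

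Hence at least $L^{0.6}k/6$ best pairs have $\xi\le-1/2$. A best pair with $\xi>0$ has both members in loose couples. There are at most $2k$ of these, each with $\xi\le L^{1/2}$. Therefore
\[
\D\le2\kappa kL^{1/2}-L^{0.6}k/12\le-1/2,
\]
which proves the claim.

\step{Conclusion.}
We may assume that $\Phi_{L_1}(\lambda_0)\ge1$, by taking one step if necessary. By Lemma~\ref{l:drift}(c), the process reaches $k_{L_1}>n/L_1^3$ before stability, except with probability at most $L_1^{-1/4}$.

Now halve $L$ repeatedly. Once $k_{2L}>n/(2L)^3$, we have $\Phi_L\ge k_L>n/(8L^3)$. In contrast, $k_L<n/L^4$ implies $\Phi_L<2n/L^4$. By Lemma~\ref{l:drift}(c), the process then reaches $k_L>n/L^3$ before $k_L<n/L^4$, and hence before stability, except with probability at most $2^{-n/(16L^3)}$. The failure probabilities of all these stages sum to $O((\ln n)^{-3/4})$.

Finally, let $L=L_0$ and start from $k_L>n/L^3$. Apply Lemma~\ref{l:drift}(a) with $\G=\{k_L<n/L^4\}$ and $\varepsilon=L^{-(n/L^3-1)/4}$. The probability of entering $\G$ within $t$ steps is at most
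\[
(t+1)\,L^{-(n/L^3-2n/L^4-1)/4}.
\]
For $t\le2^{cn}$ and small $c$, this is $2^{-\Omega(n)}$.\qed

\end{document}
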